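\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Taming four-forms on solvmanifolds]{Taming four-forms on compact solvmanifolds of completely solvable type}
\author{Claude}
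\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact solvmanifold of completely solvable type with an invariant complex structure, of complex dimension at least four. We prove that if $M$ carries a closed $4$-form which is positive on all complex $2$-planes, then $M$ is a complex torus. This strengthens the theorem of Fino and Kasuya on taming symplectic forms. Neither the bound on the dimension nor the invariance of the complex structure can be removed.
\end{abstract}

\maketitle

\section{Introduction}

A closed real $2p$-form $\Omega$ on a complex manifold $(M,J)$ will be called \emph{$p$-taming} if
$$\Omega(X_1,JX_1,\dots,X_p,JX_p)>0$$
whenever $X_1,\dots,X_p$ are linearly independent over $\C$. Such forms are also called $p$-symplectic \cite{Al}, and those of type $(p,p)$ are the $p$-K\"ahler forms of \cite{AA}. A $1$-taming form is a symplectic form taming $J$, and its $p$-th power is $p$-taming.

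The case $p=1$ is now well understood. A nilmanifold with a tamed invariant complex structure is a torus by \cite{EFV}, and Fino and Kasuya \cite{FK} extended this to compact solvmanifolds $\Gamma\backslash G$ of completely solvable type. Cao and Chen \cite{CC} obtained a K\"ahler metric on every tamed compact quotient of a Lie group. Chen and Zheng \cite{CZ} then proved the Streets--Tian conjecture, that every tamed compact complex manifold is K\"ahler. So in the theorem of \cite{FK} the hypothesis which remains to be weakened is the taming condition itself.

For $p=2$ there is no such general theorem, as the examples below show. The closest earlier work is by Fino and Mainenti \cite{FM}. They excluded $2$-K\"ahler forms on non-toral nilmanifolds of complex dimension four, and in higher dimension under further assumptions on $J$. Almost abelian and reductive groups are studied in \cite{FM,MM,FGM}. We prove the following.

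\medskip
{\bf Theorem.} {\it Let $M$ be a compact solvmanifold of completely solvable type with an invariant complex structure, of complex dimension $n\ge4$. Then $M$ carries a $2$-taming form if and only if it is a complex torus. In particular, $M$ is $2$-K\"ahler only if it is a complex torus.}
\medskip

The theorem of \cite{FK} is the case where the $4$-form is the square of a taming symplectic form (for $n<4$, first multiply by a torus). The statement is sharp in two ways. It fails for $n=3$. It also fails without the invariance of $J$: every torus of real dimension $4k+2\ge10$ has a non-K\"ahler complex structure with a $2$-K\"ahler form.

For general $p$ the natural bound is $n\ge2p$. We prove it for nilmanifolds with a nilpotent complex structure (Proposition \ref{allp}). For $p\geq3$ and arbitrary invariant complex structures we leave it open.

Our obstructions are positive cycles homologous to zero, as in Sullivan's work \cite{Su}. We start from a one-dimensional ideal, as in \cite{FK}, whose theorem we use, and we contract with complex lines, as in \cite{FM}. The main new ingredient is a rigidity property of holomorphic actions preserving a positive $4$-form (Lemma \ref{rigid}).

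\section{Preliminaries}

All Lie algebras are real and completely solvable, and all their modules have real eigenvalues. Throughout, $\g$ has a complex structure $J$. Its nilradical $\fn$ consists of the $\ad$-nilpotent elements and contains $[\g,\g]$.

Dimensions of $J$-invariant spaces are complex, and those of dimension $1$ and $2$ are called \emph{lines} and \emph{planes}. An abelian line is \emph{flat}. For a real subspace $\fa$ we put $\hat\fa=\fa+J\fa$. The generalized eigenspaces of a given endomorphism of $U$ are written $U_t$, and their sums $U_{>0}$, $U_{\ge t}$, and so on. We write $\tr_U$ for the character given by the trace on a module $U$.

\begin{theorem}[{\cite[Theorem 3.1]{FK}}]\label{FK}
A unimodular completely solvable Lie algebra with a symplectic form taming a complex structure is abelian.
\end{theorem}

Let $\fb$ be a Lie algebra with a complex structure. A $\fb$-module $U$ with a complex structure is \emph{holomorphic} if $\fb^{1,0}$ preserves $U^{1,0}$, that is,
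\begin{equation}\label{int}
(JY)\cdot Ju-J((JY)\cdot u)=Y\cdot u+J(Y\cdot Ju).
\end{equation}
By integrability, $\g$ is a holomorphic module over each $J$-invariant subalgebra, and so are its $J$-invariant subquotients. We shall use two remarks.

(A) If $\fb$ is nilpotent, the root spaces of $U$ are $J$-invariant. Indeed, a real character is determined by its restriction to $\fb^{1,0}$.

(B) If $\fb$ is a non-abelian line, we choose $E$ and $A=JE$ with $[A,E]=E$, and put $Z=A+iE\in\fb^{1,0}$. Since $E$ raises the eigenvalues of $A$ by one, $Z$ and $A$ have the same eigenvalues on any module $U$. An eigenvector of $Z$ with eigenvalue $t$ lies in $(U_{\ge t})_\C$. We use the same letters for lifts of $A,E,Z$ to an extension of $\fb$.

\begin{lemma}\label{line}
Let $U$ be a one-dimensional holomorphic $\fb$-module. There are a basis $w,Jw$ and characters $\lambda,\mu$ such that, with $\gamma=\lambda-\mu$,
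$$Y\cdot w=\lambda(Y)w,\qquad Y\cdot Jw=\mu(Y)Jw-\gamma(JY)w,$$
$$\gamma(J[JY,Y])=\gamma(Y)^2+\gamma(JY)^2 .$$
In particular, a nilpotent action is trivial, and a flat line acts by real scalars. In case {\rm(B)}, $\gamma(A)\in\{0,1\}$, and the eigenvalue of $Z$ on $U^{1,0}$ is the smaller eigenvalue $\mu(A)$ of $A$.
\end{lemma}

\begin{proof}
Take a common eigenvector $w$, and let $\nu(Y)$ be the off-diagonal entry of $Y$. Then \eqref{int} gives $\nu=-\gamma\circ J$. Since $U$ is a module, $\nu([Y,Y'])=\gamma(Y)\nu(Y')-\gamma(Y')\nu(Y)$. Put $Y'=JY$. The last assertion follows from $U^{1,0}\cong U_\C/\C w$.
\end{proof}

\begin{lemma}\label{ideals}
Let $\fa$ be an ideal of $\g$.
\begin{enumerate}
\item $\hat\fa$ is a subalgebra and acts $J$-linearly on $\g/\hat\fa$. In particular, $\g$ has $J$-invariant subalgebras of every dimension.
\item If $\fa=\R X$ has character $\lambda$ and $\lambda(JX)=0$, the generalized eigenspaces of $\ad_{JX}$ are $J$-invariant.
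\item Let $\fa'=\fa+\R E$ be an ideal, and let $\lambda$ be the character of $\fa'/\fa$. Suppose that $\lambda(\hat\fa)=0$ and $\lambda(JE)=1$. Then $\hat\fa'$ normalizes $\fm=\ker\lambda\cap\ker(\lambda\circ J)$. It acts $J$-linearly on $\fm/\hat\fa$, and $\fa'$ acts trivially there.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in\fa$ the right side of \eqref{int} lies in $\hat\fa$, which gives (1). In (2), $\ad_{JX}$ vanishes on $\hat\fa$, so $\g_0$ and the spaces $\g_t+\hat\fa$, $t\ne0$, are $J$-invariant. As $\lambda$ vanishes on the latter, $\ad_{JX}$ commutes with $J$ on them, by \eqref{int}. In (3) we have $[\fa',\fm]\subset\fa$, so $[JY,Ju]\equiv J[JY,u]$ modulo $\hat\fa$ for $Y\in\fa'$ and $u\in\fm$. Applying $\lambda$ gives $[JY,u]\in\fm$.
\end{proof}

From now on $\Omega\in\Lambda^4\g^*$ is a $2$-taming form. Since it is closed,
\begin{equation}\label{closed}
\Omega\big(\ad_Y(e_1\wedge\dots\wedge e_4)\big)=\sum_{i<j}(-1)^{i+j+1}\,\Omega(Y,[e_i,e_j],\dots,\widehat{e_i},\dots,\widehat{e_j},\dots).
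\end{equation}
Thus $\Omega$ vanishes on $\ad_Y\xi$ for every cycle $\xi\in\Lambda^4\g$.

\begin{lemma}\label{cycles}
\begin{enumerate}
\item If $Y$ normalizes an abelian $J$-invariant subalgebra $V$, then $\Omega|_V$ is $\ad_Y$-invariant. If $V$ is a plane, then $\tr_V(Y)=0$.
\item For any $\ad_Y$, a $J$-invariant subalgebra contained in $\g_{>0}$ or in $\g_{<0}$ has dimension at most one.
\item Let $\fw=\langle w,Jw\rangle$ be a flat line and let $\fb$ be its normalizer. Put $\e=-\tr_\fw$. The form $\omega=\Omega(w,Jw,\cdot,\cdot)$ is positive on the lines of $\fb/\fw$, and
\begin{equation}\label{twisted}
\sum_{\rm cyc}\omega([a,b],c)=\sum_{\rm cyc}\e(a)\,\omega(b,c)\qquad(a,b,c\in\fb).
\end{equation}
\item Suppose that $Y\in\fb$ normalizes a subalgebra $\fb_0\subset\fb$ and acts nilpotently on it, and that $\e(Y)\ne0$. Then for some $\alpha\in\fb_0^*$,
\begin{equation}\label{exact}
\omega(a,b)=\alpha([a,b])-\e(a)\alpha(b)+\e(b)\alpha(a)\qquad(a,b\in\fb_0).
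\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{closed}. In (2), a subalgebra of larger dimension contains a nilpotent plane, whose $4$-vector is a cycle. But $\ad_Y$ is invertible on the cycles in $\Lambda^4\g_{>0}$ and in $\Lambda^4\g_{<0}$, so $\Omega$ would vanish on this plane. Formula \eqref{twisted} says that $d\Omega(w,Jw,a,b,c)=0$.

For (4), consider the operator
$$\eta\mapsto\eta(\ad_Y\cdot,\cdot)+\eta(\cdot,\ad_Y\cdot)-\e(Y)\eta$$
on $\Lambda^2\fb_0^*$. It is invertible and preserves the space of forms \eqref{exact}. By \eqref{twisted} it sends $\omega$ into this space, with $\alpha=\omega(Y,\cdot)$.
\end{proof}

The adapted basis in the next proof is the one which describes the orbits of a real form on a flag manifold \cite{Ma}.

\begin{lemma}\label{basis}
Let $V$ be a complex vector space of dimension $m\ge3$, with a real $4$-form $\Omega$ positive on planes. Let $V$ have an increasing real filtration, indexed by real weights, such that $\Omega$ vanishes on the $4$-vectors of negative weight. Then the sum of all the weights is non-negative. If it is zero, the filtration has a splitting $V=\bigoplus V^t$ with $JV^t=V^{-t}$.

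Consequently, an endomorphism with real eigenvalues preserving $\Omega$ has trace zero, and neither $V_{>0}$ nor $V_{<0}$ contains a line.
\end{lemma}

\begin{proof}
There is a basis $e_1,Je_1,\dots,e_m,Je_m$ adapted to the filtration. To see this, take $e_1$ of lowest weight and apply induction to $V/\C e_1$. Lift a basis vector $\bar e$ to a vector $e$ of the same weight. Adding a real multiple of $e_1$ to $e$ does not change this weight, and makes the weight of $Je$ equal to that of $J\bar e$.

Let $w_i$ be the sum of the weights of $e_i$ and $Je_i$. Positivity gives $w_i+w_j\ge0$ for $i\ne j$. Hence $\sum w_i\ge0$, and since $m\ge3$, equality forces all $w_i=0$. For the last assertion, use the eigenvalue filtrations of the endomorphism and of its negative.
\end{proof}

Recall from \cite[\S1.6]{De} the weight filtration $W$ of a nilpotent endomorphism $R$. It satisfies $RW_k\subset W_{k-2}$, and $R^k:\mathrm{gr}_k\to\mathrm{gr}_{-k}$ is bijective for $k\geq0$. It is compatible with tensor operations, and $W_{-1}\subset\operatorname{Im}R$. If $R$ is a derivation, then $[W_j,W_k]\subset W_{j+k}$.

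\begin{lemma}\label{rigid}
Let $V$ be a holomorphic module of dimension at least three over a flat line. If $V$ has an invariant $4$-form $\Omega$ which is positive on planes, then the action is trivial.
\end{lemma}

\begin{proof}
By (A) and Lemma \ref{basis} the action is nilpotent. Suppose it is non-trivial. Choose $Y$ such that its action $R$ maximizes the ranks of all powers, and let $R'$ be the action of $JY$. Put $N=R-iR'$ and $H=V^{1,0}$, so that $NH\subset H$.

Let $W$ be the weight filtration of $R$. For small $s$, $R+sR'$ is conjugate to $R$. Thus $R'$ lies in both the image and the kernel of $\ad_R$, and so $R'W_k\subset W_{k-1}$. The form $\Omega$ vanishes on $W_{-1}\Lambda^4V\subset R\,\Lambda^4V$. Lemma \ref{basis} therefore gives a splitting of $W$ with $JV^k=V^{-k}$. Writing $H^0=(V^0)^{1,0}$, we get
\begin{equation}\label{HW}
H\cap(W_{-1})_\C=0,\qquad H\cap(W_0)_\C=H^0,\qquad NH^0=0 .
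\end{equation}

\emph{Step 1: $R'W_k\subset W_{k-2}$.} Let $\varphi$ be the real map of degree $-1$ induced by $R'$ on $\mathrm{gr}\,V$. The map of degree $-1$ induced by $N$ is $-i\varphi$. By \eqref{HW}, $\varphi$ kills $\mathrm{gr}_0$. For $v\in V^1$ we have $N(v-iJv)\in H^0$, so $\varphi(v)$ is real and of type $(1,0)$, hence zero.

For $k\ge2$, the power $R^{\lfloor k/2\rfloor}$ maps $\mathrm{gr}_k$ to $\mathrm{gr}_0$ or $\mathrm{gr}_1$, is injective on $\mathrm{gr}_{k-1}$, and commutes with $\varphi$. So $\varphi$ kills $\mathrm{gr}_k$ for all $k\ge0$, and then also $\mathrm{gr}_{-k}=R^k\mathrm{gr}_k$.

\emph{Step 2: the only weights are $0,\pm2$.} Let $v\in V^k$ with $0<k<2a$. Then $N^a(v-iJv)=0$ by \eqref{HW}. So the map of degree $-2a$ induced by $N^a$ vanishes on $\mathrm{gr}_k$, and the same holds for $\bar N^a$. In the expansion of $(2R)^k=(N+\bar N)^k$ on $\mathrm{gr}_k$, only the monomial $N^a\bar N^a$ with $k=2a$ can therefore survive. If $a\ge2$ it vanishes too, since $\bar N^{a-1}$ maps $\mathrm{gr}_k$ to $\mathrm{gr}_2$. Hence $\mathrm{gr}_k=0$ for $k>0$, $k\ne2$.

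\emph{Step 3.} Put $S=V^2\neq0$. For $s\in S$ we have $Ns=N(s-iJs)\in H^0$, and $N\bar N:S\to V^{-2}$ is a real isomorphism. Thus $H^0=NS_\C\oplus T$, where $T=H^0\cap\ker\bar N$. For $s\in S$ and $u=Ns$,
$$2\,u\wedge\bar u=N(s\wedge\bar u)-\bar N(s\wedge u).$$
A non-zero $t\in T$ is killed by $N$ and $\bar N$. It would give $\Omega(t,\bar t,u,\bar u)=0$, contrary to positivity. So $T=0$, and $\dim_\R S=\frac12\dim V\ge2$.

Define $C\in GL(S)$ by $Js=N\bar NCs$. Take a basis $s_1,s_2$ of a $C$-invariant real $2$-dimensional subspace $S'$, and put $u_j=Ns_j$, $z_j=N\bar Ns_j$. The space
$$V_\C=S_\C\oplus NS_\C\oplus\bar NS_\C\oplus N\bar NS_\C$$
is a sum of standard $\mathfrak{sl}_2$-modules with lowering operator $N$. The Weyl element acts by $s_j\mapsto u_j\mapsto-s_j$ and $\bar u_j\mapsto z_j\mapsto-\bar u_j$. A $4$-vector of weight zero is congruent to its Weyl transform modulo the image of $N$. Hence
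\begin{align*}
\Omega(s_1,z_1,s_2,z_2)&=\Omega(u_1,\bar u_1,u_2,\bar u_2),\\
\Omega(s_1,z_1,u_2,\bar u_2)&=\Omega(s_2,z_2,u_1,\bar u_1).
\end{align*}
Each $u_j\wedge\bar u_j$ is $i$ times the positive bivector of a line, so the first number is negative. Since
$$\Omega(s_1,Js_1,s_2,Js_2)=\det(C|_{S'})\,\Omega(s_1,z_1,s_2,z_2),$$
we get $\det(C|_{S'})<0$. We may then choose $s_1,s_2$ with $Js_j=c_jz_j$ and $c_1>0>c_2$. Now the two sides of the second identity are non-zero multiples of $i$ with opposite signs, a contradiction.
\end{proof}

We call a nilpotent $J$-invariant subalgebra \emph{exceptional} if it is non-abelian, has dimension three, and its centre is not contained in a line.

\begin{lemma}\label{ext}
Let $\fb$ be a $J$-invariant subalgebra of $\g$. Let $\fu$ be a $J$-invariant ideal of codimension one in $\fb$, which is either abelian of dimension at least three, or exceptional.
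\begin{enumerate}
\item If $\fb/\fu$ is abelian, then $\fb$ is nilpotent.
\item If $\fb/\fu$ is non-abelian and $\fu$ is abelian, then $\tr_\fu(A)=0$, and the eigenvalues of $Z$ on $\fu^{1,0}$ are non-positive.
\item Let $\fu$ be exceptional, with centre $\fz$. Then $[\fu,\fu]$ is a central line in $\fu$, and $\hat\fz$ is a plane. If $\fb/\fu$ is non-abelian, then $\tr_\fu(A)\ge0$. If moreover $\fb$ normalizes $\hat\fz$, the eigenvalues of $Z$ on $\hat\fz^{1,0}$ are non-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For abelian $\fu$, use Lemmas \ref{cycles}(1), \ref{basis} and \ref{rigid} and remark (B).

Let $\fu$ be exceptional. By \eqref{int}, $\hat\fz$ is abelian and $\ad_{JX}$ is $J$-linear on $\fu$ for $X\in\fz$. So $\hat\fz$ is a plane, and it is an ideal of $\fu$ by Lemma \ref{line}. Take $T\in\fu^{1,0}$ outside $\hat\fz_\C$. On $\hat\fz_\C$, the commuting nilpotent maps $\ad_T$ and $\ad_{\bar T}$ take values in $\hat\fz^{1,0}$ and $\hat\fz^{0,1}$ respectively. Their product is thus zero, and they have a common null vector in $\hat\fz^{1,0}$. Hence $\fz$ contains a line $\fc$.

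For any such line, $\fu/\fc$ is abelian by Lemma \ref{cycles}(3) and Theorem \ref{FK}. So $\fc$ is unique and $\fz=\fc\oplus\R X$. The map $\ad_{JX}$ sends $\fu$ onto $\fc=[\fu,\fu]$, with kernel $\hat\fz$. The kernel of the bracket $\Lambda^2(\fu/\fz)\to\fc$ is $\Lambda^2\Pi$, where $\Pi$ is a $\fb$-invariant real $2$-dimensional complement to $\R JX$.

Let $a$ and $b$ be the characters of $\fb$ on $(\fu/\fz)/\Pi$ and on $\fz/\fc$, and put $\tau=-\tr_\fc$. By \eqref{twisted}, $U=\fu/\fc$ has a taming form $\omega$ on which $\fb$ acts conformally with factor $\tau$. Therefore
$$2\tau=\tr_U=a+b+\tr_\Pi,\qquad-\tau=\tr_\fc=2a+\tr_\Pi,$$
and so
\begin{equation}\label{three}
\tr_\fu=\tau,\qquad3\tau=b-a .
\end{equation}
If $\fb/\fu$ is abelian, all roots of $U$ equal $\tau/2$ by (A). Then $\tau=0$ by \eqref{three}, and $\fb$ acts trivially on $\fc$ by Lemma \ref{line}. This proves (1).

Otherwise, evaluate all characters at $A$. An eigenvector $v\in U^{1,0}$ of $Z$ has $\omega(v,\bar v)\ne0$, so by (B) its eigenvalue is at most $\tau/2$. The inverse of $\omega$ is non-zero on the lines of $U^*$. The same argument in $U^*$ then shows that the eigenvalues on $U_\C/U^{1,0}$ are at least $\tau/2$. Now $a$ occurs on $U^{1,0}$, being the eigenvalue of a real eigencovector, and $b$ occurs on $U_\C/U^{1,0}$, being that of a real eigenvector. Thus $a\le b$, and $\tau\ge0$.

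Finally, suppose that $\hat\fz$ is invariant. Restricting $\omega$ to the line $\hat\fz/\fc$ gives $a+b=\tau$, so $a=-\tau$. By Lemma \ref{line}, the eigenvalues on $\hat\fz^{1,0}$ are $a$ and a number at most $-\tau/2$.
\end{proof}

\begin{lemma}\label{ex}
Let $\fb$ have a complex structure tamed by a form \eqref{exact}, where $\e$ is a character. Let $\R X$ be an ideal with character $\lambda$ and $\e(X)=0$.
\begin{enumerate}
\item There is no flat line in $\ker\e$, and $\alpha(X)\,(\e-\lambda)(JX)>0$.
\item If $\lambda(JX)=0$, then $JX\notin[\fb,\fb]$ and $\ad_{JX}$ is nilpotent on $\fb$.
\item Let $\fa\subset\fa'=\fa+\R E$ be ideals inside $[\fb,\fb]$, with $E\notin\fa$ and $[JE,E]\equiv E$ modulo $\fa$. Suppose that either $\fa=0$, or $\fa=\R X$ and $\lambda(JX)=0$. Then $A=JE$ has no negative eigenvalue on $\fb$, and $\tr_\fb(A)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from \eqref{exact}, and it gives $\e(JX)\neq0$ in (2). An extreme non-zero eigenvalue of $\ad_{JX}$ would have an abelian $J$-invariant eigenspace inside $[\fb,\fb]$, by Lemma \ref{ideals}(2). This contradicts (1).

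In (3), if $\fa\neq0$, the line $\hat\fa$ is an ideal of $\hat\fa'$, by (2) and Lemma \ref{line}. Since $JX\notin[\fb,\fb]$, the eigenvalues of $A$ on it are $0$ and $\gamma(A)\in\{0,1\}$. So in both cases the eigenvalues of $A$ on $\hat\fa'$ are non-negative and include $1$.

Suppose that the lowest eigenvalue $t$ on $\fb$ is negative. As $\hat\fa'$ acts $J$-linearly on $\fb/\hat\fa'$, there is $v\in\fb^{1,0}$, $v\neq0$, with $[A+iE,v]=tv$. All characters vanish on $v$, so $[E,v]\in\fa_\C$. Hence $v=v'+v''$ with $v'\in(\fb_t)_\C$ and $v''\in\fa_\C$. Since $\fb_{2t}=0$ and $[v',\fa]=0$, we get $[v,\bar v]=0$, again contrary to (1).
\end{proof}

\section{Main result}

In this section $\g$ is unimodular, has dimension $n\ge4$, and carries a $2$-taming form $\Omega$. We first restrict the elements with non-zero real eigenvalues.

\begin{proposition}\label{flat}
If the generalized eigenspaces of $\ad_Y$ are $J$-invariant, then $\ad_Y$ is nilpotent. In particular, by {\rm(A)}, every nilpotent $J$-invariant subalgebra lies in $\fn$.
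\end{proposition}

\begin{proof}
Suppose not. By unimodularity and Lemma \ref{cycles}(2), $\fw_+=\g_{>0}$ and $\fw_-=\g_{<0}$ are flat lines, with opposite eigenvalues. So $\fb=\g_0$ has dimension at least two and contains $[\fw_+,\fw_-]$. By Lemma \ref{cycles}(4), $\fb$ is tamed by two forms $\omega_\pm$ of type \eqref{exact}, with data $\alpha_\pm$ and $\e_\pm=-\tr_{\fw_\pm}$. Moreover $\e_++\e_-=\tr_\fb$. By Lemma \ref{ex}(1), $\fb$ is not abelian. Choose an ideal $\R X\subset[\fb,\fb]$ of $\fb$, with character $\lambda$.

We claim that the situation of Lemma \ref{ex}(3) cannot occur. If it did, the trace of $A$ on $\fw_+\oplus\fw_-$ would be negative. By Lemma \ref{line}, on each of $\fw_\pm$ either $A$ is scalar and $E$ acts as zero, or the two eigenvalues of $A$ differ by one and $E$ maps the lower eigenspace onto the upper one. In every case $\fw_+\otimes\fw_-$ is generated under $E$ by eigenvectors of $A$ whose eigenvalues are at most the average, hence negative. As $A$ has no negative eigenvalue on $\fb$, we get $[\fw_+,\fw_-]=0$. This contradicts Lemma \ref{cycles}(1), and the claim follows.

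Thus $\lambda(JX)=0$. By Lemma \ref{ex}, $JX\notin[\fb,\fb]$ and $\e_+(JX)=-\e_-(JX)\ne0$, and so
$$\alpha_+(X)\,\alpha_-(X)<0 .$$
Choose an ideal $\f\fa'=\R X+\R E$ of $\fb$ such that $\hat\fa'$ is a plane, taking it inside $[\fb,\fb]$ if $[\fb,\fb]\ne\R X$. The line $\fc=\langle X,JX\rangle$ is an ideal of $\hat\fa'$, and $\hat\fa'/\fc$ is abelian by the claim. By Lemma \ref{line}, $\hat\fa'$ acts on $\fc$ by scalars, which vanish because $JX\notin[\fb,\fb]$. So $\fc$ is central in $\hat\fa'$, and $[\hat\fa',\hat\fa']\subset\R X$.

Let $v_\pm$ generate the line of $\hat\fa'$ on which $\e_\pm$ vanishes. Both lines are complementary to $\fc$, so $[v_\pm,Jv_\pm]=c_\pm X$ with $c_+c_-\ge0$. Since $\omega_\pm(v_\pm,Jv_\pm)=c_\pm\alpha_\pm(X)>0$, we obtain $\alpha_+(X)\alpha_-(X)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{aff}
If $\R X$ is an ideal of $\g$, then $JX\in\fn$.
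\end{proposition}

\begin{proof}
Let $\lambda$ be the character of $\R X$. If $\lambda(JX)=0$, apply Lemma \ref{ideals}(2) and Proposition \ref{flat}. Otherwise we may assume that $\lambda(A)=1$, where $A=JX$, and we derive a contradiction.

By Lemma \ref{ideals}(3), $\g=\langle X,A\rangle\oplus\fm$, and $\ad_A$ is $J$-linear on $\fm$. Let $\theta(Y,Y')=\lambda(J[Y',Y])$ be the $X$-component of $[Y',Y]$, for $Y,Y'\in\fm$. It is a $(1,1)$-form, and $\ad_A-\frac12$ is skew for it. For a line $L=\langle v,Jv\rangle$, write $\theta(L)=\theta(v,Jv)$. Let $\fp\subset\fm$ be an $\ad_A$-invariant plane with $[\fp,\fp]\subset\R X$, written as a $\theta$-orthogonal sum of lines $L_1,L_2$. Then \eqref{closed} gives
\begin{equation}\label{sign}
\tr_\fp(A)\,\Omega(\fp)=\theta(L_1)\,\Omega(X,A,L_2)+\theta(L_2)\,\Omega(X,A,L_1),
\end{equation}
where the three values of $\Omega$ are positive.

Put $\fw=\fm_{<0}$ and $\fv=\fm_{>0}$. By unimodularity and Lemma \ref{cycles}(2), $\fw$ is a flat line with $\tr_\fw(A)=-1-\tr_\fv(A)$. Comparing eigenvalues gives $[\fw,\fv]=0$.

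\emph{We show that $\dim\fv\le1$.} Suppose that $\fv\ne0$, and let $L$ be an eigenline of $\ad_A$ for its top eigenvalue on $\fv$. Applying \eqref{sign} to $\fw\oplus L$ gives $\theta(L)<0$, so this eigenvalue is $\frac12$. Splitting off eigenlines one at a time shows that $\theta$ is negative definite on $\fv_{1/2}$. Then \eqref{sign} gives $\fv_{1/2}=L$.

If $\fv\ne L$, take an eigenline $L'$ for the next eigenvalue $t\in(0,\frac12)$. Then $[L',L]=0$ and $[L',L']\subset L$. The Jacobi identity and $\theta(L)\ne0$ give $[L',L']=0$. Now $L\oplus L'$ contradicts \eqref{sign}. So $\fv=L$.

Since $n\ge4$, the subalgebra $\fb=\fm_0$ is non-zero. It commutes with $X$ and preserves $\theta$ on $\fv$, so $\tr_\fv=0$ on $\fb$. Hence $\e=-\tr_\fw$ equals $\tr_\fb$ on $\fb$. Also $d_1=\e(A)\ge1$. By Lemma \ref{cycles}(4), the form $\omega$ attached to $\fw$ is of type \eqref{exact} on $\fb$.

Let $X'\in\fb$ be a common eigenvector of $\R A+\fb$, with character $\lambda'$, and put $A'=JX'$. Both $X'$ and $A'$ commute with $X$ and $A$, and $\e(X')=0$. If $\lambda'(A')=0$, Lemma \ref{ex}(2) gives $\e(A')=\tr_\fb(A')=0$, contrary to Lemma \ref{ex}(1). So we may take $\lambda'(A')=1$. Then $d_2=\e(A')>1$, by parts (1) and (3) of that lemma.

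Formula \eqref{twisted}, applied to $(X,A,A')$ and to $(X',A',A)$, gives
$$(d_1-1)\,\omega(X,A')=d_2\,\omega(X,A),\qquad(d_2-1)\,\omega(X',A)=d_1\,\omega(X',A').$$
So $\omega(X,A')$ and $\omega(X',A)$ are positive, and their product exceeds $\omega(X,A)\,\omega(X',A')$. The quadratic form $(s,t)\mapsto\omega(sX+tX',sA+tA')$ is therefore indefinite, although $\omega$ tames $J$.
\end{proof}

\begin{proposition}\label{centre}
If $\g$ has non-trivial centre, then $\g$ is abelian.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $X\ne0$ be central, and put $\fc=\langle X,JX\rangle$ and $D=\ad_{JX}$. The derivation $D$ is $J$-linear by \eqref{int}, and nilpotent by Proposition \ref{aff}. Put $\fk=\ker D$ and $V_j=D^j\g\cap\fk$. Then $\fc$ is central in $\fk$, and $\fk/\fc$ has a taming symplectic form $\omega$.

For $j\ge1$, the image of $V_j$ in $\fk/\fc$ is a nilpotent $J$-invariant ideal, on which a power of $\omega$ is a volume form. This power is closed, so $\fk$ acts on $V_j$ with trace zero. As $\fk$-modules, $\ker D^{j+1}/\ker D^j\cong V_j$. Hence $\fk$ is unimodular, and $[\fk,\fk]\subset\fc$ by Theorem \ref{FK}.

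\emph{The case $D=0$.} Let $x,y$ be covectors dual to $X,JX$. The closed form $\iota_X\Omega$ equals $y\wedge\omega+\beta$, with $\beta\in\Lambda^3(\g/\fc)^*$. So $dy\wedge\omega=0$, and likewise $dx\wedge\omega=0$. As $\dim\g/\fc\ge3$, multiplication by $\omega$ is injective on $2$-forms, and $\g$ is abelian. From now on we assume $D\ne0$, and we seek a contradiction.

\emph{The image of $D$ does not meet $\fc$.} Otherwise $DY=JX$ for some $Y$. Then $[\ad_Y,D]=-D$ and $\tr_\fc(Y)=-1$. By \eqref{twisted}, the trace of $Y$ on an invariant complex subspace of $\fk/\fc$ equals its dimension. Let $v_j=\dim V_j$. The trace of $Y$ on $\ker D^{j+1}/\ker D^j$ is thus $(2j+1)v_j-2$ if $\fc\subset V_j$, and $(2j+1)v_j$ otherwise. Here $\fc\subset V_1\subset V_0$. The sum of these numbers can only vanish if $n=2$.

It follows that $[\fk,V_1]\subset V_1\cap\fc=0$. The quotient of $\fk$ by a line in $V_1$ is abelian, again by Theorem \ref{FK}. So $\fk$ is abelian. The Leibniz rule then shows that $\ker D^2$ is a subalgebra with $\fk$ as an ideal. Let $r\ge2$ be the least integer with $D^r=0$.

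\emph{The case $\dim\fk\ge3$.} A flat line in $\ker D^2/\fk$ would act non-trivially on $JX\in\fk$, contrary to Lemma \ref{rigid}. It suffices to find one.

If $r\ge3$, take $u=D^{r-2}Y$ with $Du\ne0$. The vector $D^{2r-3}[Y,JY]$ is zero and is a non-zero multiple of $D[u,Ju]$, so $u$ generates a flat line modulo $\fk$.

If $r=2$, then $\g/\fk$ is unimodular by Lemma \ref{basis}. Take an ideal $\R X'$ of $\g/\fk$. Either $\langle X',JX'\rangle$ is flat, or we can normalize so that $[JX',X']=X'$. In the latter case the lowest eigenvalue of $JX'$ is negative, and its eigenspace is abelian and $J$-invariant by Lemma \ref{ideals}(3).

\emph{The case $\dim\fk=2$.} Now $D$ has two complex Jordan blocks, $\fc$ and one of size $r=n-1$. Let $W$ be its weight filtration. If $r=4$ put $\fu=W_1=W_2$, and otherwise put $\fu=W_0$. This is a proper $J$-invariant subalgebra containing $\fc$. It is nilpotent, since it lies in $\fc+D\g$, and $D\fu\ne0$. If $r\ge4$, then $\dim\fu\ge4$, contrary to the induction hypothesis.

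If $r=3$, then $\fu$ has dimension three and codimension one. It is an ideal by Lemma \ref{line}. Its ideal $W_{-2}$ contains a central vector of $\fu$ outside $\fc$, so $\fu$ is exceptional. By unimodularity and Lemma \ref{ext}(3), $\g/\fu$ is abelian, and then $\g$ is nilpotent by Lemma \ref{ext}(1). The line $[\fu,\fu]$ is thus central in $\g$, and $\g/[\fu,\fu]$ is abelian by Theorem \ref{FK}. This is impossible, because $D\g$ is a plane.
\end{proof}

\begin{theorem}\label{algebra}
Let $\g$ be a unimodular completely solvable Lie algebra with a complex structure, of complex dimension $n\ge4$. Let $\fs$ be the sum of its ideals of real dimension one, and assume that $\tr_\fs=0$. If $\g$ has a $2$-taming form, then $\g$ is abelian.
\end{theorem}

\begin{proof}
By Proposition \ref{centre}, it suffices to derive a contradiction when the centre is trivial. The ideal $\fs$ is central in $\fn$, and $\hat\fs\subset\fn$ by Proposition \ref{aff}. So $\hat\fs$ is abelian, by \eqref{int}.

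Suppose that $\hat\fs$ is a line. Since $\tr_\fs=0$ and the centre is trivial, $\fs=\hat\fs$. Then $\g/\fs$ is unimodular and tamed, hence abelian. By Lemma \ref{line}, $\g$ acts on $\fs$ by traceless scalars, so $\fs$ is central, which is excluded. Therefore $\dim\hat\fs\ge2$.

By Proposition \ref{centre}, nilpotent $J$-invariant subalgebras of dimension at least four are abelian. Consequently:
\begin{itemize}
\item[$(*)$] a $J$-invariant subalgebra $\fu$ with $\hat\fs\subset\fu\subset\fn$ is either the plane $\hat\fs$, or abelian of dimension at least three, or exceptional with $\hat\fz=\hat\fs$.
\end{itemize}

Let $\fa\supset\fs$ be maximal among the ideals with $\hat\fa\subset\fn$. As $\g$ is not nilpotent, there is a larger ideal $\fa'=\fa+\R E$. By Lemma \ref{line}, $\hat\fa$ is an ideal of codimension one in $\hat\fa'$. By maximality and Proposition \ref{flat}, $\hat\fa'$ is not nilpotent.

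\emph{The quotient $\hat\fa'/\hat\fa$ is non-abelian.} Otherwise $\hat\fa$ is a plane, by $(*)$ and Lemma \ref{ext}(1). By (A) and Lemmas \ref{cycles}(1) and \ref{line}, it is the sum of two lines on which $\hat\fa'$ acts by non-zero scalar characters $\pm\chi$. For $b$ in the line with character $\chi$,
$$[E+b,J(E+b)]=[E,JE]+\chi(E)Jb-\chi(JE)b,$$
and similarly for $-\chi$. So we can correct $E$ by an element of $\hat\fa$ to make it generate a flat line. This line is not in $\fn$, contrary to Proposition \ref{flat}.

We may thus take $[A,E]\equiv E$ modulo $\fa$, where $A=JE$. Let $\fm$ be as in Lemma \ref{ideals}(3), and put $Q=\fm/\hat\fa$. By $(*)$ and Lemmas \ref{cycles}(1) and \ref{ext}, $\tr_{\hat\fa}(A)\ge0$. Unimodularity then shows that the lowest eigenvalue $t$ of $A$ on $Q$ is negative.

\emph{The eigenspace $Q_t$ is $\hat\fa'$-invariant.} This is clear if $\hat\fa$ is an ideal of $\g$. If it is not, let $\fu$ be the intersection of $\hat\fa+[\hat\fa,\g]$ with the normalizer of $\hat\fa$. Since $\hat\fa$ acts on $\g/\hat\fa$ nilpotently, $J$-linearly and non-trivially, $\fu$ is $J$-invariant and strictly contains $\hat\fa$. It lies in $\fn$ and is an ideal of the normalizer, so it is a subalgebra normalized by $\hat\fa'$.

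By $(*)$, either $\fu$ is abelian of dimension at least three, or it is exceptional with $\hat\fz=\hat\fa$. In both cases, Lemma \ref{ext} applied to $\fu+\hat\fa'$ shows that the eigenvalues of $Z$ on $\hat\fa^{1,0}$ are non-positive. This space maps onto $(\hat\fa/\fa)_\C$, so the eigenvalues of $A$ on $\hat\fa/\fa$ are non-positive too. Since $\fa'$ acts trivially on $Q$, it follows that $\hat\fa'$ preserves $Q_t$.

By Lie's theorem, $Q_t$ contains an invariant line. Its preimage $\fu'$ in $\fm$ is contained in $\hat\fa+\g_t\subset\fn$ and is normalized by $\hat\fa'$. It is a subalgebra, because $\g_{2t}\subset\hat\fa$. If $\hat\fa$ is exceptional, $\fu'$ is non-abelian of dimension four, contrary to $(*)$. Otherwise $\tr_{\hat\fa}(A)=0$, so $\tr_{\fu'}(A)=2t<0$. This contradicts $(*)$ and Lemma \ref{ext}.
\end{proof}

\begin{proof}[Proof of the Theorem]
On a complex torus, the square of a K\"ahler form is $2$-taming. Conversely, let $M=\Gamma\backslash G$, with $G$ simply connected, carry a $2$-taming form. The group $G$ is unimodular \cite{Mi}. Integrating over $M$ the values of the form on left-invariant vector fields, as in \cite{Be}, gives a $2$-taming form on $\g$.

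It remains to check that $\tr_\fs=0$. Let $N$ be the nilradical of $G$. Then $\Gamma\cap N$ is a lattice of $N$, and $\Gamma$ projects to a lattice of the vector group $G/N$ \cite[Chapter III]{Ra}. So $\Gamma$ preserves a lattice in the centre of $\fn$, on which $G$ acts through $G/N$ with positive eigenvalues. Inside this centre, $\fs$ is the subspace fixed by the unipotent parts of all $\mathrm{Ad}_\gamma$, $\gamma\in\Gamma$. It is therefore rational, and $\det(\mathrm{Ad}_\gamma|_\fs)=1$ for all $\gamma\in\Gamma$. Hence $\tr_\fs=0$, and $\g$ is abelian by Theorem \ref{algebra}.
\end{proof}

\section{Sharpness and higher degrees}

The Iwasawa manifold is a balanced, hence $2$-K\"ahler, nilmanifold of dimension three. So the bound $n\ge4$ is optimal.

To see that $J$ must be invariant, we use the complex structures on tori described by Sommese \cite{So}. Let $T$ be a flat hyperk\"ahler torus of real dimension $4k\ge8$, with complex structures $I_a$ and K\"ahler forms $\omega_a$, where $a\in S^2=\mathbb P^1$. Let $B$ be an elliptic curve with K\"ahler form $\omega_B$. Pulling back the twistor family by a non-constant holomorphic map $f:B\to\mathbb P^1$ gives a complex structure on the torus $B\times T$.

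The form $\Psi=\omega_a^2+\omega_b^2+\omega_c^2$ does not depend on the orthonormal triple $a,b,c$. It is of type $(2,2)$ and positive on planes for every $I_a$. Hence $\Psi+\omega_B\wedge\omega_f$ is a closed $(2,2)$-form on $B\times T$. Both terms are non-negative on planes. The first is positive on the planes not containing the direction of $B$, and the second on those which contain it. So $B\times T$ is $2$-K\"ahler. It is not K\"ahler, since $\omega_{-a}=-\omega_a$ and so no class on $T$ is K\"ahler for both $I_a$ and $I_{-a}$.

For general $p$, the complex Heisenberg nilmanifold of dimension $2p-1$ is $p$-K\"ahler \cite{AB}. The bound in our last result is therefore optimal. Recall that $J$ is \emph{nilpotent} if $\g$ is obtained by successive central extensions by lines.

\begin{proposition}\label{allp}
A nilmanifold of complex dimension $n\ge2p$ with a nilpotent invariant complex structure carries a $p$-taming form if and only if it is a complex torus.
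\end{proposition}

\begin{proof}
As before we may work on $\g$. The case $p=1$ is Theorem \ref{FK}. Let $\fc=\langle X,JX\rangle$ be a central line and put $q=p-1$. The form $\Psi=\Omega(X,JX,\cdots)$ is $q$-taming on $U=\g/\fc$, which has dimension $m>2q$ and is abelian by induction. As in the case $D=0$ of Proposition \ref{centre}, each component $\tau\in\Lambda^2U^*$ of the bracket satisfies $\tau\wedge\Psi=0$.

Suppose that $\tau\ne0$. Let $2r$ be its rank and $K$ its kernel, and put $s=\dim_\R K=2m-2r$ and $c=\dim(K\cap JK)$. Note that $s-c=\dim\hat K\le m$. We can choose a complex subspace $P$ of dimension $q$ such that $j=\dim_\R P/(P\cap K)$ is $0$ if $q\le c$, is $q-c$ if $c<q\le s-c$, and is $2q-s$ if $q>s-c$. In each case $j<r$.

By the linear Lefschetz theorem, contraction with $\tau$ maps $\Lambda^{j+2}(U/K)$ onto $\Lambda^j(U/K)$. So the $2q$-vector of $P$ is of the form $\iota_\tau\xi$. Then $(\tau\wedge\Psi)(\xi)=\Psi(P)>0$, a contradiction.
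\end{proof}

\end{document}
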